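\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}
\usepackage[margin=.9in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{rmrk}[thrm]{Remark}
\newtheorem{conv}[thrm]{Convention}

\newcommand{\vol}{\, Vol_{\theta}}
\def\gr{\nabla f}

\begin{document}

\begin{abstract}
We give a short proof of the CR Obata theorem in dimension three: if the CR-Paneitz operator of a compact strictly pseudoconvex pseudohermitian 3-manifold is non-negative and the Lichnerowicz type lower bound for the first eigenvalue of the sub-Laplacian is attained, then the manifold is homothetic to the standard Sasakian sphere. The pseudohermitian torsion $A$ is eliminated by the first derivative test at a maximum point of $f^2|A|^2$, where $f$ is an extremal eigenfunction. The proof needs no unique continuation, no cut-off functions and no integral estimates with high powers of $f$.
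\end{abstract}

\title[A short proof of the three-dimensional CR Obata theorem]{A short proof of the Obata-type theorem on a three-dimensional CR manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

On a compact Riemannian manifold, a positive lower bound on the Ricci curvature gives a sharp lower bound on the first eigenvalue of the Laplacian (Lichnerowicz \cite{Li}), and only the round sphere attains it (Obata \cite{O3}).

For the sub-Laplacian of a pseudohermitian manifold of dimension $2n+1$, the corresponding estimate is due to Greenleaf \cite{Gr} when $n\geq 3$ and to Li and Luk \cite{LL} when $n=2$. Chiu \cite{Chi06} obtained it for $n=1$ under the hypothesis that the CR-Paneitz operator is non-negative. Chang and Chiu conjectured that equality singles out the Sasakian sphere, and confirmed this when the pseudohermitian torsion $A$ is zero \cite{CC09a,CC09b}. Ivanov and Vassilev \cite{IVO} allowed a divergence-free torsion. Arbitrary torsion was handled by Li and Wang \cite{LW} for $n\geq 2$, and by Ivanov and Vassilev \cite{IV3} for $n=1$; the final version of \cite{LW} treats $n=1$ as well. See \cite{IVs} for a survey.

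Our aim is a simpler proof of the three-dimensional result, which reads as follows.

\begin{thrm}[\cite{IV3,LW}]\label{main}
Let $(M,\theta)$ be a compact strictly pseudoconvex pseudohermitian 3-manifold whose CR-Paneitz operator is non-negative. Assume that for some constant $k_0>0$
\begin{equation}\label{condm}
Ric(X,X)+4A(X,JX)\geq k_0\,g(X,X),\qquad X\in H=Ker\,\theta,
\end{equation}
and that $\frac12k_0$ is an eigenvalue of the sub-Laplacian. Then, after $\theta$ is multiplied by a positive constant, $(M,\theta)$ is isomorphic to the unit sphere in $\mathbb{C}^2$ with its standard Sasakian structure.
\end{thrm}

The difficulty is to show that $A=0$. The earlier proofs do this by the method of Li and Wang: an eigenfunction $f$ is inserted in integrals such as $\int_M|A|^3f^{2k}|\gr|^2\vol$, these are estimated by repeated integration by parts, and $k$ is taken large. A cut-off function is needed because $A$ may have zeros. One must also know beforehand that the set $\{\gr=0\}$ is small. For this, \cite{IV3} relies on an elliptic equation for $f$ and unique continuation, while \cite{LW} estimates the Hausdorff dimension of the set.

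We use the set $\{\gr=0\}$ instead of avoiding it. One differentiation of the equality case of \eqref{condm} shows that $fA=0$ on this set. On the other hand, $|A|$ is constant in the direction of $\gr$, so a positive maximum of $f^2|A|^2$ could only occur where $\gr=0$. Hence $fA=0$ everywhere. This already gives Obata's Riemannian equation for $f$ on all of $M$, so no unique continuation theorem is required. The whole proof contains one integration by parts. It takes from the literature only the basic formulas of pseudohermitian geometry, listed in Section~\ref{s:prelim}, and Obata's Riemannian theorem.

\begin{rmrk}
The new steps are Lemma~\ref{l:A}\,b), the maximum point argument, and the passage from $fA=0$ to $A=0$. The other ingredients are known, and we prove them to keep the paper self-contained. Formula \eqref{e:bochner} is the extremal case of the Bochner type identity behind Chiu's estimate, see \cite{Chi06} and the Appendix of \cite{IVO}. The identities of Lemma~\ref{l:hess} can be found in \cite{IVO,IV3,LW}; in particular, the observation that $\gr$ is a null vector of the quadratic form defined by \eqref{condm} is made in \cite{LW}. Lemma~\ref{l:A}\,a) is a key step of both \cite{LW} and \cite{IV3}, and we derive it from a Ricci identity, as \cite{IV3} does. The use of the Riemannian Hessian of $f$ comes from \cite{IVO,LW}, and the final Killing field argument follows \cite{LW}.
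\end{rmrk}

\begin{conv}\hfill
\begin{enumerate}[a)]
\item Manifolds are smooth, connected and without boundary. Eigenfunctions are real-valued and not identically zero; they are smooth since the sub-Laplacian is hypoelliptic.
\item The letters $X,Y$ stand for horizontal vectors, and $B,C$ for arbitrary tangent vectors. Tensors are extended complex linearly.
\item A repeated vector from a local orthonormal frame $e_1,\ e_2=Je_1$ of $H$ indicates a sum.
\end{enumerate}
\end{conv}

\section{Pseudohermitian 3-manifolds}\label{s:prelim}

This section fixes the notation and collects standard facts from \cite{T,W,L1}. The normalizations are those of \cite{IV3}.

\subsection{The Tanaka-Webster connection and the CR-Paneitz operator}

Let $J$ be the complex structure on $H=Ker\,\theta$ and let $\xi$ be the Reeb field. We put $J\xi=0$ and $\omega=\frac12d\theta$. The horizontal metric $g$ is given by $\omega(X,Y)=g(JX,Y)$. The Tanaka-Webster connection $\nabla$ preserves $\theta$, $\xi$, $J$ and $g$. Its torsion satisfies $T(X,Y)=2\omega(X,Y)\xi$ and $T(\xi,X)\in H$, and the pseudohermitian torsion $A(X,Y)=g(T(\xi,X),Y)$ has the symmetries
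\[
A(X,Y)=A(Y,X),\qquad A(JX,Y)=A(X,JY).
\]
As $H$ has rank two, the Ricci tensor is a multiple of the metric, $Ric(X,Y)=Kg(X,Y)$, for a smooth real function $K$.

For a smooth real function $u$, let $\nabla u$ be its horizontal gradient and $\triangle u=-\nabla^2u(e_a,e_a)$ its sub-Laplacian. On a compact manifold the divergence of any horizontal vector field has zero integral with respect to $Vol_\theta=\theta\wedge\omega$. The CR-Paneitz operator sends $u$ to the divergence of the horizontal one-form
\[
P_u(X)=\nabla^3u(X,e_a,e_a)+\nabla^3u(JX,e_a,Je_a)+4A(X,J\nabla u).
\]
It is non-negative when
\begin{equation}\label{e:paneitz}
-\int_MP_u(\nabla u)\vol\geq0\qquad\text{for all }u.
\end{equation}

\subsection{The Ricci identities in a unitary frame}

Let $Z=(e_1-ie_2)/\sqrt2$, so that $JZ=iZ$ and $g(Z,\bar Z)=1$. The indices $1,\bar1,0$ refer to $Z,\bar Z,\xi$. Covariant derivatives are recorded in the order in which they are taken, for example $u_{1\bar1}=(\nabla_{\bar Z}du)(Z)$ and $A_{11,\bar1}=(\nabla_{\bar Z}A)(Z,Z)$. Then $A_{1\bar1}=0$, $|A|^2=2|A_{11}|^2$, and
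\begin{equation}\label{e:frame}
\nabla u=u_{\bar1}Z+u_1\bar Z,\qquad \triangle u=-u_{1\bar1}-u_{\bar11},\qquad P_u(Z)=2u_{\bar111}+4iA_{11}u_{\bar1}.
\end{equation}
We need four Ricci identities, valid for every smooth function $u$:
\begin{align}
u_{1\bar1}-u_{\bar11}&=2iu_0,\label{r1}\\
u_{01}-u_{10}&=A_{11}u_{\bar1},\label{r2}\\
u_{11\bar1}-u_{1\bar11}&=2iu_{10}+Ku_1,\label{r3}\\
u_{101}-u_{110}&=A_{11}u_{1\bar1}-A_{11,\bar1}u_1.\label{r4}
\end{align}
See \cite[Section~2]{L1} or \cite[Proposition~3]{LW}. To match the conventions of these papers, apply their formulas to the contact form $\theta/2$, whose Reeb field and torsion there are $2\xi$ and $2A$.

\section{The Hessian of an extremal eigenfunction}

From here on $(M,\theta)$ satisfies the hypotheses of Theorem~\ref{main}. Replacing $\theta$ by $c\theta$, with a constant $c>0$, divides $k_0$ and the eigenvalues by $c$ and preserves \eqref{e:paneitz}. We may therefore take $k_0=4$ and fix an eigenfunction $f$ with $\triangle f=2f$. By \eqref{e:frame} and \eqref{r1},
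\begin{equation}\label{e:trace}
f_{1\bar1}=-f+if_0,\qquad f_{\bar11}=-f-if_0.
\end{equation}

\begin{lemma}\label{l:hess}
At every point of $M$ we have
\begin{gather}
f_{11}=0,\label{e:f11}\\
(K-4)f_1+4iA_{11}f_{\bar1}=0,\label{e:null}\\
f_{10}=if_1+A_{11}f_{\bar1}.\label{e:f10}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{condm}, the symmetric form $Q(X,Y)=(K-4)g(X,Y)+4A(X,JY)$ is positive semi-definite. The left-hand side of \eqref{e:null} is $Q(Z,\gr)$. From \eqref{e:frame}, \eqref{e:trace} and \eqref{r2} we get
\begin{equation}\label{e:P}
P_f(Z)=-2f_1-2if_{01}+4iA_{11}f_{\bar1}=-2i\,\big(f_{10}-if_1-A_{11}f_{\bar1}\big).
\end{equation}
Similarly, \eqref{r3}, \eqref{e:trace} and \eqref{r2} give
\begin{equation}\label{e:third}
f_{11\bar1}=(K-1)f_1+3if_{10}+iA_{11}f_{\bar1}=Q(Z,\gr)-\tfrac32P_f(Z).
\end{equation}
Multiply \eqref{e:third} by $f_{\bar1}$, add the complex conjugate and integrate. Since $f_{11\bar1}f_{\bar1}+|f_{11}|^2$ is the divergence of the globally defined field $f_{11}f_{\bar1}\bar Z$, the result is
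\begin{equation}\label{e:bochner}
2\int_M|f_{11}|^2\vol+\int_MQ(\gr,\gr)\vol+\frac32\Big(-\int_MP_f(\gr)\vol\Big)=0.
\end{equation}
All three terms are non-negative, so $f_{11}=0$ and $Q(\gr,\gr)=0$ everywhere. As $Q$ is semi-definite, the Cauchy-Schwarz inequality yields $Q(\,\cdot\,,\gr)=0$, which is \eqref{e:null}. Now \eqref{e:third} reduces to $P_f(Z)=0$, and \eqref{e:f10} follows from \eqref{e:P}.
\end{proof}

\section{Vanishing of the torsion}

Differentiating \eqref{e:f10} and \eqref{e:null} once in the direction of $Z$ gives the two facts about $A$ that we need.

\begin{lemma}\label{l:A}\hfill
\begin{enumerate}[a)]
\item We have $g(\gr,\nabla|A|^2)=0$ on $M$.
\item We have $fA=0$ at every point where $\gr=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
a) Since $f_{11}\equiv0$, the derivative of \eqref{e:f10} and the Ricci identity \eqref{r4} read
\[
f_{101}=A_{11,1}f_{\bar1}+A_{11}f_{\bar11},\qquad f_{101}=A_{11}f_{1\bar1}-A_{11,\bar1}f_1.
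\]
Comparing the two and using \eqref{r1}, we find
\[
(\nabla_{\gr}A)(Z,Z)=A_{11,1}f_{\bar1}+A_{11,\bar1}f_1=2if_0A_{11}.
\]
The function $f_0$ is real, so $g(\gr,\nabla|A|^2)=4\,\mathrm{Re}\big(2if_0|A_{11}|^2\big)=0$.

b) By \eqref{e:f11} and \eqref{e:trace}, the derivative of \eqref{e:null} is
\[
K_1f_1+4iA_{11,1}f_{\bar1}=4i(f+if_0)A_{11}.
\]
Where $\gr=0$ the left-hand side is zero. At such a point either $A=0$ or $f+if_0=0$, and in the second case $f=0$.
\end{proof}

Let $h=g+\theta^2$ be the Riemannian metric which extends $g$ and makes $\xi$ a unit normal to $H$, and let $D$ be its Levi-Civita connection. On any open set where $A=0$,
\begin{equation}\label{e:LC}
D_BC=\nabla_BC+\theta(B)JC+\theta(C)JB-\omega(B,C)\xi,
\end{equation}
because there the right-hand side defines a torsion-free connection preserving $h$.

\begin{thrm}\label{t:A}
The pseudohermitian torsion vanishes identically, and $D^2f=-fh$ on $M$.
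\end{thrm}

\begin{proof}
Let $p$ be a maximum point of the smooth function $F=f^2|A|^2$ on the compact manifold $M$. By Lemma~\ref{l:A}\,a), at $p$ we have
\[
0=dF(\gr)=2f\,|A|^2\,|\gr|^2.
\]
If $\gr(p)\neq0$, this gives $F(p)=0$. If $\gr(p)=0$, then $F(p)=0$ by Lemma~\ref{l:A}\,b). Thus $F\equiv0$, that is, $A=0$ on the non-empty open set $U=\{f\neq0\}$.

On $U$, equations \eqref{e:f10} and \eqref{r2} give $f_{01}=if_1$, and so $f_{0\bar1}=-if_{\bar1}$. Applying \eqref{r1} to the function $f_0$, we obtain
\[
2if_{00}=f_{01\bar1}-f_{0\bar11}=i(f_{1\bar1}+f_{\bar11})=-2if.
\]
By \eqref{e:LC}, \eqref{e:trace} and \eqref{e:f11}, the Riemannian Hessian of $f$ on $U$ therefore has the components
\begin{align*}
D^2f(Z,Z)&=f_{11}=0, & D^2f(\bar Z,Z)&=f_{1\bar1}-if_0=-f,\\
D^2f(Z,\xi)&=f_{01}-if_1=0, & D^2f(\xi,\xi)&=f_{00}=-f.
\end{align*}
Hence $D^2f=-fh$ on $U$, and by continuity on $\overline U$. On the open set $M\setminus\overline U$ both sides are zero, so the equation holds on all of $M$.

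It follows that $f^2+|df|_h^2$ has zero differential, so it is a positive constant. Consequently $f$ does not vanish identically on any non-empty open set. Thus $U$ is dense, and $A=0$ on $M$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Obata's theorem \cite{O3} states that a complete connected Riemannian manifold $(M,h)$ of dimension at least two which carries a function $f\not\equiv0$ with $D^2f=-fh$ is isometric to the round unit sphere. By Theorem~\ref{t:A} we may therefore identify $(M,h)$ with the unit sphere $S^3\subset\mathbb{R}^4$.

It remains to recognize $\theta$ and $J$. Since $A=0$, formula \eqref{e:LC} gives $D_B\xi=JB$, so $\xi$ is a Killing field. Hence $\xi(x)=Ix$ for a skew-symmetric $4\times4$ matrix $I$. As $\xi$ has unit length, $I$ is also orthogonal, and so $I^2=-\mathrm{Id}$. Identify $(\mathbb{R}^4,I)$ isometrically with $\mathbb{C}^2$. Then $\theta_x=\langle Ix,\cdot\,\rangle$ is the standard contact form, $H_x=\{x,Ix\}^\perp$ is the complex tangent line of $S^3$ at $x$, and $JX=D_X\xi=IX$ for $X\in H_x$. This is the standard Sasakian structure of the unit sphere in $\mathbb{C}^2$. \qed

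\end{document}
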